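\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frob}{Frob}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fN}{\mathfrak N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\rb}{\overline{\rho}}

\begin{document}

\title[Fermat's equation for almost all exponents]{On Fermat's equation over imaginary quadratic and cyclotomic fields for almost all exponents}
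\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Assuming only Serre's modularity conjecture, we prove that Fermat's Last Theorem holds over every imaginary quadratic field other than $\Q(\sqrt{-3})$ for a set of prime exponents of Dirichlet density one. We prove the same over the cyclotomic fields $\Q(\zeta_N)$ with $3\nmid N$ and over pure fields of odd degree. For fields of degree $n\geq 3$ with Galois group $S_n$, of any signature, we obtain a set of exponents of positive lower Dirichlet density.
\end{abstract}

\maketitle

\section{Introduction}

For a number field $K$, let $\cB(K)$ be the set of primes $p\geq 5$ for which
\begin{equation}\label{maineq}
a^p+b^p+c^p=0
\end{equation}
has a solution with $a,b,c\in K\setminus\{0\}$. If $\sqrt{-3}\in K$, the cube roots of unity give a solution for every such $p$. Otherwise $\cB(K)$ is expected to be finite. Freitas and Siksek \cite{FS} proved finiteness for five sixths of the real quadratic fields, and Freitas and Kraus \cite{FK} have recently reached a set of real quadratic fields of density one.

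When $K$ has complex places, the results in the literature are conditional. \c Seng\"un and Siksek \cite{SS} assume Serre's modularity conjecture, together with a conjecture of Eichler--Shimura type which attaches elliptic curves or fake elliptic curves to rational eigenforms. They show that $\cB(K)$ is finite if $K$ has a prime of norm $2$ and satisfies a condition on an $S$-unit equation. This applies to the imaginary quadratic fields in which $2$ ramifies. Using Serre's conjecture alone, Turcas \cite{Tu} showed that $\cB(K)$ is empty for $K=\Q(i)$, $\Q(\sqrt{-2})$ and $\Q(\sqrt{-7})$, and raised the problem of treating other imaginary quadratic fields, including those of non-trivial class number. His method computes the relevant cohomology one field at a time.

In this paper we keep only Serre's conjecture (Conjecture \ref{serreconj} below) and drop all conditions on class numbers, unit equations and the splitting of $2$. In exchange, we allow a sparse set of exceptional exponents. Three difficulties have to be dealt with.
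\begin{enumerate}
\item The eigenforms that remain after applying Serre's conjecture are not known to come from elliptic curves, and in general they cannot be ruled out. Over $\Q(\zeta_5)$, for instance, there are units $\lambda$ such that $1-\lambda$ is a unit, and the curves $Y^2=X(X-1)(X-\lambda)$ look like Frey curves at every fixed prime. We therefore compare the Frey curve with an eigenform at a prime $q=kp+1$ that moves with $p$. The use of such primes goes back to Sophie Germain and Wendt, and their combination with Frey curves, for individual exponents, is due to Kraus \cite{Kr}.

\item The comparison fails at $q$ for a few special values of the Hecke eigenvalue. We show that these values are rare by applying Chebotarev's theorem to the Frey curves of \emph{other} exponents. No $\ell$-adic representation of the eigenform is needed, and the Frey representations may be reducible.

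\item We need primes $q\equiv 1\pmod p$ with $q<p^{3/2}$, which is beyond the reach of the generalised Riemann hypothesis. We deduce their existence, for almost all $p$, from a Type II estimate in the recent preprint \cite{OA} and a theorem of Fouvry and Radziwi\l\l{} \cite{FR}.
\end{enumerate}

\begin{theorem}\label{main}
Assume that Conjecture \ref{serreconj} holds for $K$.
\begin{enumerate}
\item[(i)] If $K/\Q$ is abelian and $K$ contains neither $\sqrt{-3}$ nor $\sqrt 3$, then $\cB(K)$ has Dirichlet density zero.
\item[(ii)] If $K/\Q$ is abelian of conductor prime to $6$, or if $K=\Q(\sqrt[n]{m})$ with $m\in\Z$ has odd degree $n$, then for every $B>0$
$$\#\{p\in\cB(K):p\leq X\}\ll_{K,B}\frac{X}{(\log X)^B}.$$
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $K$ be an imaginary quadratic field other than $\Q(\sqrt{-3})$, or let $K=\Q(\zeta_N)$ with $3\nmid N$. If Conjecture \ref{serreconj} holds for $K$, then Fermat's Last Theorem holds over $K$ for a set of prime exponents of Dirichlet density one.
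\end{corollary}

For a generic number field we obtain a weaker conclusion. Let $\Delta(K)$ be the density of the rational primes which have no prime factor of degree one in $K$.

\begin{theorem}\label{generic}
Assume that Conjecture \ref{serreconj} holds for $K$ and that $\Delta(K)<\log(3/2)=0.405\ldots$. Then the primes outside $\cB(K)$ have positive lower Dirichlet density.
\end{theorem}

If $K$ has degree $n\geq 3$ and its Galois closure has group $S_n$, then $\Delta(K)=\sum_{j\leq n}(-1)^j/j!\leq 3/8$, so the theorem applies.

We do not prove that $\cB(K)$ is finite, and the method cannot do so, since the auxiliary primes are found by averaging over $p$. The restrictions on $K$ have two sources. The prime $q$ must have a factor of degree one in $K$, and we can guarantee this only through divisibility conditions on $q-1$, or by counting. Fields containing $\sqrt3$ are left out of Theorem \ref{main}(i) because Lemma \ref{thin} fails to exclude complex multiplication by $\Q(\sqrt{-3})$ for them.

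The exponent $3/2$ above, and the counting argument behind it, are those of the work of Adleman and Heath-Brown \cite{AHB} and Fouvry \cite{Fo} on the first case of Fermat's Last Theorem over $\Q$. Very small primes congruent to $1$ modulo almost all integers are obtained in \cite[Corollary 37]{TC}. Our Proposition \ref{primes} is a relative of that result, with a lower bound of the right order of magnitude and with control of the small prime factors of $q-1$.

\section{Eigenforms for $\GL_2$ over $K$ and Serre's modularity conjecture}

We use the terminology of \cite[Sections 2 and 3]{SS}. Write $\mathcal O_K$ for the ring of integers of $K$, $G_K$ for its absolute Galois group and $N\fq$ for the norm of a prime $\fq$. For an ideal $\fN$, let $Y_0(\fN)$ be the adelic locally symmetric space for $\GL_2$ over $K$ of level $\Gamma_0(\fN)$. A \emph{complex eigenform}, respectively a \emph{mod $p$ eigenform}, of level $\fN$ is a system of eigenvalues of the Hecke operators $T_\fq$ on $H^*(Y_0(\fN),\mathbb C)$, respectively on $H^*(Y_0(\fN),\overline{\F}_p)$. We need three standard facts.

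\begin{enumerate}
\item[(E1)] There are finitely many complex eigenforms of level $\fN$, and the values of each are integers in a number field.
\item[(E2)] If $p$ is large in terms of $K$ and $\fN$, every mod $p$ eigenform of level $\fN$ is the reduction of a complex one \cite[Proposition 2.1]{SS}.
\item[(E3)] A complex eigenform $f$ either comes from a cuspidal automorphic representation, or satisfies $f(T_\fq)=\psi_1(\fq)+\psi_2(\fq)$ for two algebraic Hecke characters $\psi_1,\psi_2$ \cite{Ha}. In the cuspidal case, $|f(T_\fq)|<1+N\fq$ for all $\fq\nmid\fN$ \cite[Corollary 2.5]{JS}.
\end{enumerate}

The following is \cite[Conjecture 3.1]{SS}. Its imaginary quadratic case is the hypothesis of \cite{Tu}.

\begin{conjecture}\label{serreconj}
Let $p$ be unramified in $K$, and let $\rb:G_K\to\GL_2(\overline{\F}_p)$ be continuous and irreducible, with cyclotomic determinant and Serre conductor $\fN$. Suppose that $\rb$ is finite flat at every prime above $p$. Then some mod $p$ eigenform of level $\fN$ takes the value $\Tr\rb(\Frob_\fq)$ on $T_\fq$ for every $\fq\nmid p\fN$.
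\end{conjecture}

\section{Fermat equation with exponent $p$ and the Frey curve}

Fix integral ideals representing the ideal classes of $K$. Let $S$ be the set of primes that divide $2$ or one of these ideals. From now on, $p$ is large in terms of $K$. In particular it is unramified in $K$ and lies below no prime of $S$.

We scale a solution of \eqref{maineq} so that $a\mathcal O_K+b\mathcal O_K+c\mathcal O_K$ is one of the chosen representatives, and we call
$$E:\ Y^2=X(X-a^p)(X+b^p)$$
a \emph{Frey curve of exponent $p$}. Its discriminant is $2^4(abc)^{2p}$, and
\begin{equation}\label{jinv}
j(E)=2^8\,\frac{(u^2-u+1)^3}{u^2v^2},\qquad u=(-a/c)^p,\quad v=(-b/c)^p=1-u.
\end{equation}
A prime $\fq\notin S$ divides at most one of $a,b,c$. Hence $E$ has good reduction at $\fq$ if $\fq\nmid abc$ and multiplicative reduction otherwise, and $p$ divides the valuation of its minimal discriminant at $\fq$.

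Let $\rb_{E,p}$ be the representation of $G_K$ on $E[p]$. By the theory of the Tate curve, as in \cite[Lemma 5.4]{SS}, it is finite flat above $p$ and unramified outside $S$ and $p$. Its determinant is cyclotomic, and its Serre conductor divides an ideal $\fN$ which is supported on $S$ and depends only on $K$.

For $\fq\notin S$, put $t_\fq(E)=a_\fq(E)$ in the case of good reduction. Put $t_\fq(E)=\pm(1+N\fq)$ in the case of split, respectively non-split, multiplicative reduction. For $\fq\nmid p$ we have
\begin{equation}\label{traces}
\Tr\rb_{E,p}(\Frob_\fq)\equiv t_\fq(E)\pmod p,\qquad t_\fq(E)\equiv 1+N\fq\pmod 4.
\end{equation}
The second congruence holds because $E$ has full $2$-torsion and $N\fq$ is odd.

We make no attempt to prove that $\rb_{E,p}$ is irreducible. Instead we use the following substitute for Conjecture \ref{serreconj} in the reducible case, whose proof is Serre's argument from \cite{Se}.

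\begin{lemma}\label{hecke}
Let $K'/K$ be a finite extension. There is a finite set $\Psi$ of algebraic Hecke characters of $K'$, unramified outside $S$, with the following properties.
\begin{enumerate}
\item[(i)] For each $\psi\in\Psi$ there is a set $\Phi$ of embeddings $K'\to\overline\Q$ such that, for every prime $\fQ$ not above $S$, the number $\psi(\fQ)$ generates the ideal $\prod_{\tau\in\Phi}\tau(\fQ)$ of $\overline\Z$. If $\Phi$ is empty, then $\psi$ has finite order.
\item[(ii)] Let $E$ be a Frey curve of sufficiently large exponent $p$, and let $\theta$ be a one-dimensional constituent of $\rb_{E,p}|_{G_{K'}}\otimes\overline\F_p$. Then $\theta$ is the reduction of some $\psi\in\Psi$ modulo a prime $\fP\mid p$ of $\overline\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The prime-to-$p$ conductor of $\theta$ divides a fixed ideal $\mathfrak M$ supported above $S$. We may suppose that $p$ is unramified in $K'$. Since $E$ is semistable above $p$, the restriction of $\theta$ to each inertia group above $p$ is a product of distinct fundamental characters \cite[\S\S1.11--1.12]{Se}. Fix $\fP\mid p$. By class field theory there is a set $\Phi$ of embeddings such that
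$$\theta\bigl((\alpha)\bigr)\equiv\prod_{\tau\in\Phi}\tau(\alpha)\pmod{\fP}$$
for all totally positive $\alpha\equiv 1\pmod{\mathfrak M}$ prime to $p$.

Apply this to fixed generators $\varepsilon$ of the group of totally positive units congruent to $1$ modulo $\mathfrak M$. We get $\prod_{\tau\in\Phi}\tau(\varepsilon)\equiv 1\pmod\fP$, and for large $p$ this is an equality. So $(\alpha)\mapsto\prod_{\tau\in\Phi}\tau(\alpha)$ is well defined and extends to a Hecke character $\psi$ of modulus $\mathfrak M\infty$. The quotient of $\theta$ by the reduction of $\psi$ is a character of the ray class group. It lifts to characteristic zero and can be absorbed into $\psi$. There are finitely many $\Phi$, and finitely many $\psi$ for each. Property (i) follows by raising $\fQ$ to the order of the ray class group.
\end{proof}

\section{Applying Serre's conjecture}

In this section and the next we assume Conjecture \ref{serreconj} for $K$.

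\begin{definition}
Let $t$ be a function from the primes of $K$ outside $S$ to $\Z$. A Frey curve $E$ of exponent $p$ \emph{belongs to $t$} if $t_\fq(E)\equiv t(\fq)\pmod p$ for all $\fq\notin S$ with $\fq\nmid p$. We call $t$ an \emph{obstruction} if Frey curves of infinitely many exponents belong to it and
\begin{equation}\label{obstr}
|t(\fq)|\leq 2\sqrt{N\fq},\qquad t(\fq)\equiv 1+N\fq\pmod 4\qquad\text{for all }\fq\notin S.
\end{equation}
\end{definition}

The integrality argument in the next proof is a familiar one, usually attributed to Mazur; compare \cite[Section 2]{FK}.

\begin{proposition}\label{finite}
There is a finite set $\mathcal T$ of obstructions such that every Frey curve of sufficiently large exponent belongs to a member of $\mathcal T$.
\end{proposition}

\begin{proof}
Let $E$ have large exponent $p$. Suppose first that $\rb_{E,p}$ is absolutely irreducible. By Conjecture \ref{serreconj} and (E2), its traces are the reductions of the eigenvalues $f(\fq)$ of a complex eigenform of level dividing $\fN$. This form is cuspidal. Otherwise, by (E3), $\rb_{E,p}$ would have the same traces as a sum of two characters, contrary to the Brauer--Nesbitt theorem.

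If $\rb_{E,p}$ is not absolutely irreducible, Lemma \ref{hecke} shows that its traces are the reductions of $f(\fq)=\psi(\fq)+N\fq/\psi(\fq)$ for some $\psi\in\Psi$.

In both cases $f$ lies in a finite set of functions with values in the integers of a fixed number field. We discard those $f$ which arise for only finitely many $p$, and show that the others are obstructions.

Fix such an $f$ and a prime $\fq\notin S$. As $E$ varies, $f(\fq)-t_\fq(E)$ takes finitely many values and lies in a prime above $p$. It therefore vanishes when $p$ is large. So $f(\fq)$ is a rational integer satisfying the congruence in \eqref{obstr}, and it satisfies the inequality unless $f(\fq)=\pm(1+N\fq)$.

For cuspidal $f$, this last possibility is excluded by (E3). In the other case it implies that $\psi(\fq)$ is $\pm1$ or $\pm N\fq$. Then $\Phi$ is empty or consists of all embeddings, so that $\psi$ or $N/\psi$ has finite order. It follows that $E$, or a curve $p$-isogenous to it, has a point of order $p$ over a fixed ray class field of $K$. This contradicts Merel's theorem \cite{Me} for large $p$.
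\end{proof}

Let $t$ be an obstruction. We say that a prime $\fq\notin S$ of prime norm $q>3$ is \emph{special} for $t$ if $t(\fq)=\pm2$, or if $4q-t(\fq)^2$ is three times a square.

\begin{lemma}\label{thin}
Suppose that $K$ contains neither $\sqrt{-3}$ nor $\sqrt3$. For every obstruction $t$, the number of special primes of norm at most $x$ is $o(x/\log x)$.
\end{lemma}

\begin{proof}
For each of infinitely many $p$, choose a Frey curve of exponent $p$ belonging to $t$, and let $G_p$ be the image of its mod $p$ representation. The projective image of inertia above $p$ contains a cyclic group of order $p-1$ or $p+1$. By \cite[\S2]{Se}, for large $p$ the group $G_p$ either contains $\SL_2(\F_p)$, or lies in a Borel subgroup or in the normaliser of a Cartan subgroup.

(i) Suppose that $G_p\supseteq\SL_2(\F_p)$ for infinitely many $p$, and take large such primes $p_1<\dots<p_r$. The groups $\SL_2(\F_{p_i})$ are perfect and have distinct simple quotients. By Goursat's lemma, the image of $G_K$ in $\prod_i\GL_2(\F_{p_i})$ contains $\prod_i\SL_2(\F_{p_i})$.

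There are $p^2+O(p)$ matrices in $\GL_2(\F_p)$ with given trace and determinant. Hence, in each coset of $\SL_2(\F_p)$, the trace is $\pm2$ for a proportion $O(1/p)$ of the elements, and $3(4\det-\Tr^2)$ is a square for a proportion $1/2+O(1/p)$. By Chebotarev's theorem the special primes have upper density at most $O(1/p_1)+(2/3)^r$, which can be made arbitrarily small.

(ii) Otherwise, for infinitely many $p$ the representation becomes absolutely reducible over an extension $K'/K$ of degree at most $2$. Here $K'=K$ in the Borel case, and $K'$ is cut out by the Cartan subgroup in the other case. In the latter case $G_p$ has order prime to $p$. Inertia above $p$ then has cyclic image of projective order greater than $2$, so it lies in the Cartan subgroup. Thus $K'/K$ is unramified outside $S$ and infinity, and we may suppose that $K'$ is the same for infinitely many $p$.

By Lemma \ref{hecke} we may also fix $\psi$. A congruence between two fixed algebraic integers which holds above infinitely many $p$ is an equality. So for $\fq\notin S$,
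\begin{equation}\label{cm}
t(\fq)=\begin{cases}\psi(\fQ)+N\fq/\psi(\fQ)&\text{if $\fQ\mid\fq$ is a prime of $K'$ with $N\fQ=N\fq$},\\ 0&\text{if $K'\neq K$ and $\fq$ is inert in $K'$}.\end{cases}
\end{equation}
Primes of the second kind are not special. For a prime of the first kind with prime norm $q$, the number $\psi(\fQ)$ generates the imaginary quadratic field $\Q(\sqrt{t(\fq)^2-4q})$. Only finitely many such fields occur, because the values of $\psi$ lie in one number field. If $t(\fq)=\pm2$, then $q-1$ therefore lies in one of finitely many square classes, which leaves $O(\sqrt x)$ primes.

It remains to show that $\pi=\psi(\fQ)$ cannot generate $\Q(\sqrt{-3})$ when $q$ is unramified in the Galois closure $\Omega$ of $K'(\sqrt{-3})$. Suppose that it does. For each prime $\fP\mid q$ of $\Omega$ there is exactly one embedding $\tau_\fP:K'\to\Omega$ with $\tau_\fP(\fQ)\subset\fP$. The map $\fP\mapsto\tau_\fP$ is Galois equivariant, hence surjective. By Lemma \ref{hecke}(i), we have $\tau_\fP\in\Phi$ if and only if $\fP\mid\pi$. As $\pi$ is an element of norm $q$ in $\Z[\zeta_3]$, the set $\Phi$ is non-empty, proper and stable under $\Gal(\Omega/\Q(\sqrt{-3}))$. This group is therefore not transitive on the embeddings of $K'$, which means that $\sqrt{-3}\in K'$.

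So $K'=K(\sqrt{-3})\neq K$. By \eqref{obstr} and \eqref{cm}, every $\fq\notin S$ which is inert in $K'$ has $N\fq\equiv3\pmod4$, and so is inert in $K(i)$. Chebotarev's theorem gives $K(i)=K(\sqrt{-3})$. Thus $\sqrt3\in K$, a contradiction.
\end{proof}

\section{Local computations at the primes $kp+1$}

For $k\geq1$ consider the following variant of Wendt's determinant:
$$D_k=\prod_{\substack{\xi^k=\xi'^k=1\\ \xi+\xi'\neq1}}(1-\xi-\xi'),$$
where $\xi,\xi'$ run over complex roots of unity. It is a non-zero rational integer with $|D_k|\leq3^{k^2}$. Consequently
\begin{equation}\label{wendt}
\#\{q\text{ prime}:q\mid D_k\text{ for some }k\leq Y\}\ll Y^3.
\end{equation}

\begin{lemma}\label{local}
Let $E$ be a Frey curve of exponent $p$ belonging to an obstruction $t$. Let $q=kp+1$ be a prime with $16q<p^2$ and $q\nmid D_k$, and let $\fq\notin S$ be a prime of $K$ of norm $q$. Then $\fq$ is special for $t$, and $q\not\equiv11\pmod{12}$.
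\end{lemma}

\begin{proof}
Suppose that $\fq\mid abc$. Then $t(\fq)\equiv\pm(1+q)\equiv\pm2\pmod p$. Since $2\sqrt q+2<p$, we get $t(\fq)=\pm2$. The congruence in \eqref{obstr} then gives $q\equiv1\pmod4$.

Suppose that $\fq\nmid abc$. The reductions modulo $\fq$ of the numbers $u,v$ in \eqref{jinv} are $k$-th roots of unity in $\F_q$ with sum $1$. Lift them, through a prime of $\Z[\zeta_k]$ above $q$, to roots of unity $\xi,\xi'$. As $q\nmid D_k$, we must have $\xi+\xi'=1$, so $\xi$ is a primitive sixth root of unity. Hence $q\equiv1\pmod3$ and $j(E)\equiv0\pmod\fq$.

The reduction of $E$ is therefore ordinary, with Frobenius endomorphism in $\Z[\zeta_3]$, and $4q-a_\fq(E)^2$ is three times a square. Finally, $a_\fq(E)-t(\fq)$ is a multiple of $p$ of absolute value at most $4\sqrt q<p$, so it is zero.
\end{proof}

\section{Auxiliary primes for almost all exponents}

Throughout this section $x$ is large and $L=\log x$. The following result is unconditional.

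\begin{proposition}\label{primes}
Let $M_0,M_1$ be positive integers with $M_0$ even, and let $B>0$. Let $\cP$ be a set of primes in $(x^{199/200},x^{399/400}]$ such that $\sigma=\sum_{p\in\cP}1/p\geq L^{-B}$. If $x$ is large in terms of $M_0,M_1,B$, there are $\gg_{M_0,M_1,B}\sigma x/L$ primes $q\in(x+1,2x+1]$ of the form
$$q=M_0pk+1,\qquad p\in\cP,\quad (k,M_1)=1.$$
\end{proposition}

We first state the two inputs. Call an integer \emph{$y$-rough} if it has no prime factor $\leq y$. Put $V(y)=\prod_{\ell\leq y}(1-1/\ell)$ and $W=\exp(L^{0.24})$.

Given fixed numbers $0.1<\gamma_1<\dots<\gamma_J<0.2$, the \emph{$i$-th band} is the set of primes in $[\exp(L^{\gamma_i}),\exp(2L^{\gamma_i})]$. The sum $V_i$ of their reciprocals tends to $\log 2$. Let $\omega_i(h)$ be the number of primes in the $i$-th band that divide $h$, and define
$$\cW(h)=\prod_{i=1}^J\frac{2^{1-\omega_i(h)}\,\omega_i(h)}{V_i}.$$
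This weight is non-negative and bounded in terms of $J$.

\begin{theorem}[A special case of {\cite[Theorem 3.1]{OA}}]\label{typeII}
Fix $\delta,D>0$, and let $J$ be sufficiently large in terms of them. Let $H_1,H_2\geq x^\delta$ with $H_1H_2\asymp x$. Suppose that $|F(h)|\leq1$ and $F(\ell h)=F(h)$ for all $h$ and all band primes $\ell$. Let $I\subset[H_1,2H_1]$ be an interval, and let $\beta_d$ be supported on $W$-rough integers in $[H_2,2H_2]$, with $|\beta_d|\leq L$. Then
$$\sum_{m\in I}\sum_d\left(1_{m\text{ prime}}-\frac{1_{m\text{ is $W$-rough}}}{V(W)\log m}\right)\beta_d\,F(md-1)\,\cW(md-1)\ll xL^{-D}.$$
\end{theorem}

\begin{theorem}[A special case of {\cite[Corollary 1.1]{FR}}]\label{typeI}
Fix $\epsilon,D>0$. Let $(\alpha_m)$ and $(\beta_k)$ be bounded sequences supported on $(M,2M]$ and $(N,2N]$, with $MN\asymp x$. Suppose that $\beta$ satisfies the Siegel--Walfisz condition: for every $D'>0$, uniformly in $r,\nu\geq1$ and $(b,\nu)=1$,
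$$\sum_{\substack{k\equiv b\ (\nu)\\ (k,r)=1}}\beta_k=\frac1{\varphi(\nu)}\sum_{(k,\nu r)=1}\beta_k+O_{D'}\bigl(\tau(r)N(\log N)^{-D'}\bigr),$$
where $\tau$ is the divisor function. If $\exp(L^\epsilon)\leq N\leq Q^{-11/12}x^{17/36-\epsilon}$, then
$$\sum_{Q<d\leq2Q}\Biggl|\sum_{\substack{x<mk\leq2x\\ mk\equiv-1\ (d)}}\alpha_m\beta_k-\frac1{\varphi(d)}\sum_{\substack{x<mk\leq2x\\ (mk,d)=1}}\alpha_m\beta_k\Biggr|\ll xL^{-D}.$$
\end{theorem}

\begin{proof}[Proof of Proposition \ref{primes}]
Let $\delta>0$ be small, to be chosen in terms of $M_0,M_1$. Choose $J$ so that Theorem \ref{typeII} holds with parameters $\delta/2$ and $2B+7$. Let $F$ be the indicator function of the integers $M_0pk$ with $p\in\cP$ and $(k,M_1)=1$. It is invariant under multiplication by band primes. Put
$$a_n=F(n-1)\,\cW(n-1)\qquad(x+1<n\leq2x+1).$$
Below, $n$ always lies in this interval, and $D$ denotes an arbitrarily large constant. If $a_n\neq0$, the representation $n-1=M_0pk$ is unique, $\cW(n-1)=\cW(k)$, and $x^{1/400}\ll k\leq x^{1/200}$.

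\smallskip
\emph{Step 1: the weight $\cW$.} Since $\cW(k)$ is a bounded function of the set of band primes dividing $k$, we can write $\cW(k)=\sum_{e\mid k}\eta(e)$. Here $\eta$ is supported on squarefree products of band primes and $|\eta(e)|\ll\tau(e)$. The reciprocals of the band primes have bounded sum, so
$$\sum_e|\eta(e)|\,e^{-1+L^{-1/2}}\ll1.$$
In particular, $\sum_{e\leq x^{1/1000}}|\eta(e)|\ll x^{1/1000}$ and $\sum_{e>x^{1/1000}}|\eta(e)|/e\ll L^{-D}$.

Let $I\subset[1,Y]$ be an interval with $Y\geq x^{1/500}$, let $r\geq1$, and let $\chi$ be a non-principal character whose modulus is at most a fixed power of $L$. Interchanging the sums over $k$ and $e$, and treating the two ranges of $e$ separately, we find
\begin{align}
\sum_{k\in I,\ (k,r)=1}\cW(k)\chi(k)&\ll\tau(r)YL^{-D},\label{sw}\\
\sum_{k\in I,\ (k,r)=1}\cW(k)&=\kappa_r\frac{\varphi(r)}r|I|+O\bigl(\tau(r)YL^{-D}\bigr),\qquad\kappa_r=\sum_{(e,r)=1}\frac{\eta(e)}e.\label{mean}
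\end{align}
For $r\leq x$ we have $\kappa_r=\kappa_1+O(L\exp(-L^{0.1}))$.

The number $\kappa_1$ is the expected value of $\cW$ when each band prime $\ell$ occurs independently with probability $1/\ell$. With probability $\gg1$, exactly one prime occurs from each band. Hence $\kappa_1\asymp_J1$.

\smallskip
\emph{Step 2: level of distribution beyond $1/2$.} Put $A=\kappa_1\sigma x\,\varphi(M_1)/(M_0M_1)$, so that $A\asymp\sigma x\geq xL^{-B}$. Let $g$ be the multiplicative function given by
$$g(d)=\frac1d\prod_{\ell\mid(d,M_1)}\frac\ell{\ell-1}\quad\text{if }(d,M_0)=1,\qquad g(d)=0\quad\text{otherwise}.$$
By \eqref{sw}, the sequence $\beta_k=\cW(k)1_{(k,M_1)=1}$ satisfies the Siegel--Walfisz condition. (For moduli above a large power of $L$, the condition holds because $\beta$ is bounded.) Apply Theorem \ref{typeI} on dyadic ranges, with $\alpha$ the indicator function of $M_0\cP$. This is allowed for $Q\leq x^{101/200}$, since
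$$\frac{17}{36}-\frac{11}{12}\cdot\frac{101}{200}>\frac1{200}.$$
Evaluating the main terms by \eqref{mean} with $r=dM_1$, we obtain
\begin{equation}\label{level}
\sum_{d\leq x^{101/200}}\Bigl|\sum_{d\mid n}a_n-g(d)A\Bigr|\ll xL^{-D}.
\end{equation}

\smallskip
\emph{Step 3: removing small prime factors.} As $M_0$ is even, $g(\ell)\leq1/2$ for every prime $\ell$. Define
$$\mathfrak S=\prod_{\ell\mid M_0M_1}\frac{1-g(\ell)}{1-1/\ell}>0,\qquad c_n=a_n-\frac{\mathfrak SA}x,\qquad z=x^\delta,\qquad s=\frac1{250\,\delta}.$$
Let $d\leq3\sqrt x$ be $z$-rough and let $y\in\{W,z\}$. Apply the fundamental lemma of the sieve \cite[Lemma 6.3]{IK}, with level $x^{1/250}$, to the multiples of $d$ in the sequence $(a_n)$ and in the constant sequence $\mathfrak SA/x$. The main term is $\mathfrak SAV(y)/d$ in both cases. Therefore
\begin{equation}\label{sifted}
\begin{split}
\sum_{d\mid n,\ n\ y\text{-rough}}c_n&\ll\exp(-s)\frac{AV(y)}d+R_d,\\
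\sum_{d\mid n,\ n\ y\text{-rough}}|c_n|&\ll\frac{AV(y)}d+R_d.
\end{split}
\end{equation}
Every modulus that occurs is at most $x^{101/200}$ and determines $d$ as its $z$-rough part. So \eqref{level} gives $\sum_dR_d\ll xL^{-D}$.

The implied constants in \eqref{sifted} depend only on $M_0,M_1$. The same is true of all the $O$-terms containing $\exp(-s)$ below, whereas $o(\cdot)$ refers to $x\to\infty$ with all parameters fixed. We shall use the bounds $V(z)\ll1/(\delta L)$ and $\sum1/d\ll1/\delta$, the sum being over $z$-rough $d\leq x$.

\smallskip
\emph{Step 4: Chebyshev's identity.} We insert $\log n=\sum_{md=n}\Lambda(m)$. Proper powers of primes exceeding $z$ contribute $o(A)$, so
\begin{equation}\label{cheb}
\sum_{n\ z\text{-rough}}c_n\log n=\sum_{\substack{m>z\text{ prime}\\ d\ z\text{-rough}}}c_{md}\log m+o(A).
\end{equation}
Since $\log n=L+O(1)$, the case $d=1$ of \eqref{sifted} shows that the left side is
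\begin{equation}\label{small}
O\bigl(\delta^{-1}\exp(-s)A\bigr)+o(A).
\end{equation}

Every term on the right with $d>1$ has $m\leq3\sqrt x$ or $d\leq\sqrt x$. By \eqref{sifted}, with $m$ in the role of $d$, the terms with $m\leq3\sqrt x$ contribute an amount of the form \eqref{small}. The terms satisfying both conditions have $\sqrt x<m\leq3\sqrt x$. By the second bound in \eqref{sifted}, they contribute $O(AV(z))+o(A)=o(A)$ in absolute value.

Consider now the terms with $z<d\leq\sqrt x$. Each $n$ occurs at most twice among them, so we may replace $\log m$ by $\log(x/d)$ at a cost of $o(A)$. We claim that we may then replace $1_{m\text{ prime}}$ by $1_{m\text{ is $W$-rough}}/(V(W)\log m)$, again at a cost of $o(A)$.

For the constant part of $c_n$, this follows for each $d$ from the prime number theorem and the fundamental lemma. For $a_n$, divide the range of $d$ into $O(L^{B+4})$ intervals contained in ones of the form $(H,H(1+L^{-B-3})]$. On each of them, replace the condition $x+1<md\leq2x+1$ by $x/H<m\leq2x/H$. This adds or removes $O(xL^{-B-2})$ pairs $(m,d)$ in all, each of weight $O(L)$. Theorem \ref{typeII}, with $\beta_d=\log(x/d)1_{d\text{ is $z$-rough}}$ restricted to the interval, bounds each of the resulting differences by $O(xL^{-2B-7})$. The total error is $O(xL^{-B-1})=o(A)$, which proves the claim.

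Up to $o(A)$, the terms under consideration are thus equal to
$$\frac1{V(W)}\sum_{\substack{z<d\leq\sqrt x\\ d\ z\text{-rough}}}\ \sum_{m\ W\text{-rough}}c_{md}\,\frac{\log(x/d)}{\log m}.$$
The quotient of logarithms is $1+O(1/L)$. By \eqref{sifted} with $y=W$, this sum is also of the form \eqref{small}.

Only the terms with $d=1$ remain in \eqref{cheb}. The prime number theorem now gives
$$\sum_{q\text{ prime}}a_q\log q=\mathfrak SA+O\bigl(\delta^{-1}\exp(-s)A\bigr)+o(A).$$
Since $\delta^{-1}\exp(-1/(250\delta))\to0$ as $\delta\to0$, we can fix $\delta$ so that the right side exceeds $\mathfrak SA/2$ for large $x$. The $a_q$ are bounded and $A\gg\sigma x$, so the proposition follows.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
We choose $(M_0,M_1)$ as follows.
\begin{itemize}
\item In (i), take $(2N,1)$, where $N$ is the conductor of $K$.
\item In (ii), take $(2N,6)$ if $K$ is abelian of conductor $N$.
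\item In (ii), take $(2,6n)$ if $K=\Q(\sqrt[n]m)$.
\end{itemize}
Every large prime $q$ such that $(q-1)/M_0$ is an integer prime to $M_1$ has a factor of degree one in $K$. Indeed, in the abelian cases $q\equiv1\pmod N$, and in the pure case $(q-1,n)=1$, so that $m$ is an $n$-th power modulo $q$. In (ii) we also have $q\equiv11\pmod{12}$.

Let $\cP=\cB(K)\cap(x^{199/200},x^{399/400}]$ and $\sigma(x)=\sum_{p\in\cP}1/p$. Suppose that $x$ is large and $\sigma(x)\geq L^{-B}$. Proposition \ref{primes} supplies $\gg\sigma(x)x/L$ primes $q\leq2x+1$ of the above kind, each of the form $kp+1$ with $p\in\cP$ and $k\leq2x^{1/200}$. In particular $16q<p^2$. By \eqref{wendt}, we lose only $O(x^{3/200})$ of them by requiring $q\nmid D_k$. By Proposition \ref{finite}, Lemma \ref{local} applies to each remaining $q$, with some $t\in\mathcal T$.

In (ii) this contradicts $q\equiv11\pmod{12}$. Hence $\sigma(x)<L^{-B}$ for all large $x$. Taking $x^{399/400}=X$, we see that $\cB(K)$ has $O(X/(\log X)^B)$ elements in $(X/2,X]$. Summing over dyadic intervals proves (ii).

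In (i) we take $B=1$. Each remaining $q$ is the norm of a prime which is special for a member of the finite set $\mathcal T$. By Lemma \ref{thin} there are only $o(x/L)$ such $q$. Hence $\sigma(x)\to0$ as $x\to\infty$. The primes up to $X$ are covered by $O(\log\log X)$ consecutive intervals of the form $(x^{199/200},x^{399/400}]$. Therefore
$$\sum_{p\in\cB(K),\ p\leq X}\frac1p=o(\log\log X),$$
and $\cB(K)$ has Dirichlet density zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Since $\Delta(K)<1/2$, the field $K$ has no quadratic subfield, so Lemma \ref{thin} applies. Choose $2/3<u<v<1$ with $\log(v/u)>\Delta(K)$.

Let $P(q)$ be the largest prime factor of $q-1$. By \cite[Theorem 1.1]{OA}, the ratio $\log P(q)/\log q$ has Dickman's limiting distribution as $q$ runs over the primes. In particular, a proportion $\log(v/u)+o(1)$ of the primes $q\in(x,2x]$ have $x^u<P(q)\leq x^v$. By Chebotarev's theorem, $\gg x/L$ of them also have a factor of degree one in $K$.

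Write these primes as $q=kp+1$ with $p=P(q)$. Then $16q<p^2$ and $k\leq2x^{1-u}$. By \eqref{wendt} and Lemma \ref{thin}, we lose only $O(x^{3-3u})+o(x/L)=o(x/L)$ of them if we require that $q\nmid D_k$ and that no prime above $q$ is special for a member of $\mathcal T$. For the remaining $q$, Proposition \ref{finite} and Lemma \ref{local} show that $p\notin\cB(K)$.

By the Brun--Titchmarsh inequality, a given $p\leq x^v$ arises from $O(x/(pL))$ primes $q$. It follows that
$$\sum_{\substack{x^u<p\leq x^v\\ p\notin\cB(K)}}\frac1p\gg1$$
for all large $x$. Adding up over $\gg\log\log X$ disjoint intervals of this form below $X$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHB} L. M. Adleman and D. R. Heath-Brown, \emph{The first case of Fermat's last theorem}, Invent. Math. \textbf{79} (1985), 409--416.

\bibitem{Fo} \'E. Fouvry, \emph{Th\'eor\`eme de Brun--Titchmarsh; application au th\'eor\`eme de Fermat}, Invent. Math. \textbf{79} (1985), 383--407.

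\bibitem{FR} \'E. Fouvry and M. Radziwi\l\l, \emph{Level of distribution of unbalanced convolutions}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{55} (2022), 537--568.

\bibitem{FK} N. Freitas and A. Kraus, \emph{Asymptotic Fermat over almost all real quadratic fields}, arXiv:2612.28053 (2026).

\bibitem{FS} N. Freitas and S. Siksek, \emph{The asymptotic Fermat's Last Theorem for five-sixths of real quadratic fields}, Compos. Math. \textbf{151} (2015), 1395--1415.

\bibitem{Ha} G. Harder, \emph{Eisenstein cohomology of arithmetic groups. The case $\GL_2$}, Invent. Math. \textbf{89} (1987), 37--118.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem{JS} H. Jacquet and J. A. Shalika, \emph{On Euler products and the classification of automorphic representations I}, Amer. J. Math. \textbf{103} (1981), 499--558.

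\bibitem{Kr} A. Kraus, \emph{Sur l'\'equation $a^3+b^3=c^p$}, Experiment. Math. \textbf{7} (1998), 1--13.

\bibitem{Me} L. Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. \textbf{124} (1996), 437--449.

\bibitem{OA} OpenAI, \emph{The Poisson--Dirichlet law for prime predecessors}, preprint, 24 September 2026, \url{https://github.com/openai/math}.

\bibitem{SS} M. H. \c Seng\"un and S. Siksek, \emph{On the asymptotic Fermat's Last Theorem over number fields}, Comment. Math. Helv. \textbf{93} (2018), 359--375.

\bibitem{Se} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{Tu} G. Turcas, \emph{On Fermat's equation over some quadratic imaginary number fields}, Res. Number Theory \textbf{4} (2018), article 24.

\bibitem{TC} \emph{Two-point Chowla and multiplicative functions at shifted primes}, arXiv:2612.15815 (2026).

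\end{thebibliography}

\end{document}
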